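\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\ld}{\mathrm{ld}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}
\title{Mouse Set Theorems Past $L(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rudominer and Woodin, the reals that are $\Delta^1_{\omega+1}$ in a countable ordinal are the reals of a mouse. This is the case $n=1$, $F(x)=\bigoplus_kM_k^\sharp(x)$ of the statement that the reals that are $\Delta^1_n(F)$ in a countable ordinal are the reals of a mouse.

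We prove this statement for every $n\geq1$ and for a general class of sharp operators $F$, with no tameness assumption. The class includes $M_\alpha^\sharp$ for every infinite recursive $\alpha$ and, granted its iterability, the sharp for a Woodin limit of Woodin cardinals. In particular, the reals that are $\Delta^1_n(\R^\sharp)$ in a countable ordinal form a mouse set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{mouse set} is the set of reals of some mouse. Martin, Steel and Woodin showed that the reals that are $\Delta^1_{k+2}$ in a countable ordinal are those of $M_k^\sharp$ \cite{PW}. Rudominer \cite{MSets} conjectured level-by-level analogs in $L(\R)$, and Woodin proved a mouse set theorem at limit levels \cite{TW}. The first level past projective is settled in \cite{JPP}: the reals that are $\Delta^1_{\omega+1}$ in a countable ordinal are those of the minimal ladder mouse $M^\ld$.

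Schlutzenberg \cite{LM} extended this to $\Sigma_n(J_\alpha(\R))$ for all $n$, when $\alpha$ is projective-like, is a successor or has countable cofinality, and does not immediately follow a strong gap. At the end of a weak gap and just after a strong gap he defined ladder mice, and proved an anti-correctness theorem, on a cone. These level-by-level results concern pointclasses inside $L(\R)$ and $\omega$-small mice.

The pointclass $\Sigma^1_{\omega+1}$ is $\Sigma^1_1$ in the operator $x\mapsto\bigoplus_kM^\sharp_k(x)$. We replace ``$k$ Woodin cardinals'' by a sequence of large cardinal properties $\psi_k$, and $\Sigma^1_1$ by $\Sigma^1_n$. The main requirement is that $\psi_{k+1}$ provide a Woodin cardinal with $\psi_k$ above it. The sequence may be increasing, as in the projective case, or constant, as with ``$\omega$ Woodin cardinals''. Our main result, Theorem \ref{main}, is the mouse set theorem for all of these pointclasses. It contains the theorem that $Q_{\omega+1}$ is a mouse set, and it has the following consequence.

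\begin{corollary}\label{cor}
Assume there is a proper class of Woodin cardinals, and let $n\geq1$. The reals that are $\Delta^1_n(F)$ in a countable ordinal form a mouse set when
\begin{enumerate}
\item $F(x)=M_\alpha^\sharp(x)$, for an infinite recursive ordinal $\alpha$;
\item $F(x)=\bigoplus_{\beta<\alpha}M_\beta^\sharp(x)$, for a recursive limit ordinal $\alpha$.
\end{enumerate}
The same holds for the reals that are $\Delta^1_n(\R^\sharp)$ in a countable ordinal.
\end{corollary}

The proof has two parts. In Section \ref{sec:ref} we show that a ladder mouse can certify $\Pi^1_1(F)$ truth by objects we call refutations. They are adapted from the prewitnesses of \cite{LM}, but they are built from formulas of Woodin's extender algebra rather than from the tree of a scale. As a result we need no Suslin representation, determinacy or stationary tower. The idea of defining a ladder by reflecting partial theories to lower levels, which we use in the constant case, is also taken from Schlutzenberg's work on admissible gaps.

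In Section \ref{sec:comp} we show that the mice below a ladder are simply definable. The framework is Steel's weak iterability \cite{PW}. In the constant case a cofinal branch must be assembled from approximations, in the manner of Woodin's analysis of HOD \cite{HOD}. The approximations converge when there is no ladder.

We work in ZFC. Reals are subsets of $\omega$. Premice are those of \cite{FSIT,Outline}, built over a \emph{base}, that is, a countable transitive set $a$ with a wellorder in its rudimentary closure. Cardinals of an $a$-premouse are always understood to lie above $\rank(a)$, and hulls include $a\cup\{a\}$. We write $M|\xi$ for the level of height $\xi$ and $M||\xi$ for its passive part. Two premice are \emph{lined up} if one is an initial segment of the other.

A \emph{mouse} is a countable premouse that is $(\omega_1,\omega_1+1)$-iterable at its degree of soundness. An $a$-premouse is \emph{projecting} if it is sound and projects to $a$. A projecting mouse has a unique strategy for normal trees, and its \emph{iterates} are the last models of countable normal trees by that strategy.

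An ordinal $\xi$ is a \emph{strong cutpoint} of $M$ if no extender $E$ of $M$ has $\crit(E)\leq\xi<\lh(E)$. We then regard $M$ as a premouse over $M|\xi$. If $g$ is generic for a poset contained in $M|\xi$, we regard $M[g]$ as a premouse over $(M|\xi,g)$, and it is a mouse if $M$ is.

Let $R$ be passive with no largest cardinal, and let $\delta=\ord(R)$. A \emph{Q-structure} for $R$ is a $\delta$-sound premouse extending $R$ in which $\delta$ is Woodin (if $\delta$ is below its height), and over which one can define either a failure of Woodinness or a new bounded subset of $\delta$.

Besides the basic theory in \cite{Outline} we use the following facts.
\begin{itemize}
\item[(P1)] Projecting mice over the same base are lined up. More generally, if a comparison of two projecting premice terminates, then no extender was used \cite[\S3.2]{Outline}.
\item[(P2)] If $\mu$ is an uncountable cardinal of a passive mouse $M$, then $M||\mu\prec_{\Sigma_1}M$.
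\item[(P3)] Let $\cU$ be a normal tree of limit length on a projecting premouse, and let $Q$ be a Q-structure for $M(\cU)$ with $\delta(\cU)$ a strong cutpoint. At most one cofinal branch $c$ has $Q$ as an initial segment of the wellfounded part of $M_c$ \cite[\S6]{Outline}.
\item[(P4)] If $W$ is a $1$-sound mouse, $r\in W$, and $\mu<\rho_1(W)$ is a cardinal of $W$, then there are $S\lhd W$ with $\rho_1(S)=\mu$ and a $\Sigma_1$-elementary map $S\to W$ that is the identity on $\mu$ and has $r$ in its range \cite[Lemma 2.3]{Def}.
\end{itemize}

\section{Projective-like Pointclasses over a Sharp Operator}

\begin{definition}
Let $\psi(\xi)$ be a formula of set theory. A premouse $W$ is \emph{$\psi$-big above $\xi$} if it is active, its last extender has critical point $\kappa>\xi$, and $W|\kappa\models\psi(\xi)$. An $a$-premouse is \emph{$\psi$-like} if it is $\psi$-big above $\rank(a)$ and no proper initial segment is.

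The last extender of a $\psi$-like $W$ is a measure $D$ on $\kappa$. For $y\in W|\kappa$ write
\[
W\models_j\varphi(y)\iff\{\vec\beta\in[\kappa]^j: W|\kappa\models\varphi(y,\vec\beta)\}\in D^j .
\]
Let $T_j(W)$ be the set of pairs $(\varphi,y)$ with $y\in a^{<\omega}$ and $W\models_j\varphi(y)$. This is the theory of $j$ indiscernibles. We call $W$ \emph{generated} if every subset of $\kappa$ in $W$ has the form $\{\alpha:W\models_j\varphi(\alpha,y)\}$ with $y\in a^{<\omega}$.
\end{definition}

The following is the usual translation between a sharp as a mouse and a sharp as a theory.

\begin{fact}\label{sharp}
Let $W$ be a $\psi$-like $a$-premouse.
\begin{enumerate}
\item Each $T_j(W)$ is an element of $W$, uniformly $\Sigma_1$-definable.
\item There is a recursive map $(\varphi,j)\mapsto\varphi^j$ with this property. If $W$ is generated, then $W=\Hull_1^W(\emptyset)$, and for $\Sigma_1$ formulas $\varphi$ and $y\in a^{<\omega}$ we have $W\models\varphi(y)$ iff $(\varphi^j,y)\in T_j(W)$ for some $j$.
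\item If $W$ is a mouse, it projects to $a$, and its collapsed $\Sigma_1$ hull is the unique projecting $\psi$-like $a$-mouse $F_\psi(a)$. This mouse is generated and has the same theories $T_j$ as $W$.
\end{enumerate}
\end{fact}

Part (2) does not use iterability. A $\Sigma_1$ fact is witnessed by a subset of $\kappa$ together with a $\kappa$-sized fragment of $D$, and in a generated $W$ both are described by finitely many indiscernibles. We say that $T_j(W)$ \emph{verifies} $\varphi(y)$ if $(\varphi^i,y)\in T_i(W)$ for some $i\leq j$. Note that $T_j$ determines $T_i$ for $i\leq j$.

\begin{definition}\label{seq}
A \emph{Woodin sequence} is a recursive sequence of formulas $\langle\psi_m:m\in\omega\rangle$ such that $F_m(a)=F_{\psi_m}(a)$ exists for all $m$ and all bases $a$, and the following hold.
\begin{enumerate}
\item In transitive models of ZFC, $\psi_m(\xi)$ implies $\psi_m(\xi')$ for $\xi'\leq\xi+1$, and the truth value of $\psi_m(\xi)$ is unchanged by forcing with a subset of $V_\xi$.
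\item In transitive models of ZFC, $\psi_{m+1}(\xi)$ implies that there is a least Woodin cardinal $\theta>\xi$ and that $\psi_m(\theta)$ holds.
\item $F_m$ relativizes well. That is, there are formulas $\chi$ and $\varphi^*$, depending recursively on $m$ and $\varphi$, with this property. If $b,Q\in F_m(a)$ have hereditary size at most $|a|+\aleph_0$ there and $b$ is a base, then
\begin{itemize}
\item $Q$ is a projecting proper initial segment of $F_m(b)$ iff $F_m(a)\models_0\chi(b,Q)$;
\item for $y\in b^{<\omega}$, $F_m(b)\models_j\varphi(y)$ iff $F_m(a)\models_j\varphi^*(b,y)$.
\end{itemize}
\item Either $F_m(a)\lhd F_{m+1}(a)$ for all $m$ and $a$ (the \emph{increasing case}), or all the $\psi_m$ are the same (the \emph{constant case}).
\end{enumerate}
\end{definition}

Fix a Woodin sequence. We say $m$-big and $m$-like for $\psi_m$-big and $\psi_m$-like. In the constant case we write $F(a)$ for $F_m(a)$.

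\begin{definition}
Let $U_m=\{(x,t):x\in\R,\ t\in T_m(F_m(x))\}$. A relation on the reals is \emph{basic} if it is definable without parameters over $(V_{\omega+1},\in,U_0,\dots,U_m)$ for some $m$. Enumerate the basic sets effectively as $\langle A_e:e\in\omega\rangle$.

A set is $\Pi^1_0(F)$ if it is $\bigcap_{e\in I}A_e$ for a nonempty recursively enumerable $I$. Put $\Sigma^1_{n+1}(F)=\exists^\R\Pi^1_n(F)$ and $\Pi^1_{n+1}(F)=\neg\Sigma^1_{n+1}(F)$.

For $n\geq1$ let $Q_n(F)$ be the set of reals $x$ for which there is $\xi<\omega_1$ such that $\{x\}$ is $\Delta^1_n(F)$ in every real coding a wellorder of type $\xi$.
\end{definition}

By Definition \ref{seq}(3), the relations ``$Q$ is a projecting proper initial segment of $F_m(b)$'' and ``$t=T_j(F_m(b))$'' are basic in the codes, uniformly in $m$ and $j$. The next lemma is a converse.

\begin{lemma}\label{capture}
From $e$ we can compute $m=m(e)$ and a formula $\chi_e$ such that, for every base $a$ and real $z\in a$, we have $z\in A_e$ iff $F_m(a)\models_m\chi_e(z)$.
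\end{lemma}

\begin{proof}
We use induction on the definition of $A_e$. The predicates $U_m$ are handled by Definition \ref{seq}(3). By Definition \ref{seq}(4) we can always increase $m$, and this takes care of Boolean combinations.

Suppose $m$ and $\chi$ work for $A(z,v)$. Let $W=F_{m+1}(a)$ and let $\theta$ be its least Woodin cardinal, which is a strong cutpoint. By Definition \ref{seq}(2), some $S\ins W$ is $m$-like over $W|\theta$. If $v$ is generic over $W$ for the extender algebra at $\theta$, then $S[v]$ is an $m$-like mouse over $(W|\theta,v)$. So $A(z,v)$ iff $S[v]\models_m\chi(z,v)$, by Fact \ref{sharp}(3).

The same holds in every nondropping iterate of $W$, and every real $v$ is generic over such an iterate \cite[Theorem 7.14]{Outline}. Hence $\exists v\,A(z,v)$ holds iff some condition in the extender algebra of $W$ forces $S[\dot v]\models_m\chi(z,\dot v)$. This is expressed by a formula of $T_{m+1}(W)$.
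\end{proof}

It follows that for $n\geq1$, $\Sigma^1_n(F)$ is the class $\Sigma^1_n$ of second order arithmetic with a function symbol for $x\mapsto\bigoplus_mF_m(x)$.

\begin{examples}\label{ex}
The following are Woodin sequences, provided the mice exist. In each, the large cardinals are required to lie above $\xi$.
\begin{enumerate}
\item ``There are $\alpha_m$ Woodin cardinals'', for a recursive increasing sequence $\langle\alpha_m\rangle$ of recursive ordinals. If $\alpha_m=m$, the basic sets are the lightface projective sets, and $\Sigma^1_n(F)=\Sigma^1_{\omega+n}$.
\item The constant sequence ``there are $\alpha$ Woodin cardinals'', for an infinite recursive $\alpha$. Here Definition \ref{seq}(2) holds because $1+\alpha=\alpha$.
\item The constant sequences ``there is a proper class of Woodin cardinals'' and ``there is a Woodin limit of Woodin cardinals''.
\end{enumerate}
These operators relativize well by the usual argument. Run the full background construction over $b$ inside $F_m(a)|\kappa$. Its levels are iterable and it preserves Woodin cardinals \cite[\S\S11--12]{FSIT}. So either it reaches an $m$-big level, and the first one gives $F_m(b)$, or the restriction of the last measure of $F_m(a)$ completes it to an $m$-like mouse over $b$.

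Take $\alpha=\omega$ in (2). The theory of $L(\R)$ with $j$ indiscernibles and a real parameter $x$ is recursive in $T_j(M_\omega^\sharp(x))$, uniformly, by the derived model theorem \cite[\S7]{Outline}. Conversely, $M_\omega(x)$ embeds into a direct limit that is uniformly definable from $x$ in $L(\R)$, by a map fixing a proper class of indiscernibles \cite{HOD}. So in this case $\Sigma^1_n(F)=\Sigma^1_n(\R^\sharp)$.
\end{examples}

\section{Ladder Mice}

\begin{definition}
An \emph{$m$-rung} is a pair $(W,\theta)$ such that $\theta$ is a Woodin cardinal and a strong cutpoint of the premouse $W$, and $W$ is $m$-like over $W|\theta$. We write $T_j(W,\theta)$ for $T_j(W)$ computed over the base $W|\theta$. Two rungs \emph{$j$-agree below $\nu$} if both Woodin cardinals are at least $\nu$, the premice agree below $\nu$, and their theories $T_j$ agree on parameters from that common part.

A \emph{ladder} over $a$ is an $a$-mouse $M$ of the following kind.
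\begin{itemize}
\item In the increasing case, $M$ is passive with no largest cardinal, and for every $m$ there is an $m$-rung $(W,\theta)$ with $W\lhd M$ and $\theta$ a cardinal of $M$. The \emph{body} of $M$ is $M$.
\item In the constant case, $(M,\delta)$ is a rung for some $\delta$, and for every $j$ and every cardinal $\nu<\delta$ it $j$-agrees below $\nu$ with a rung $(S,\theta)$ such that $S\lhd M|\delta$. The \emph{body} of $M$ is $M|\delta$.
\end{itemize}
A $1$-ladder is a ladder. For $n>1$, an \emph{$n$-ladder} over $a$ is an $a$-mouse $M$ with Woodin strong cutpoints $\theta_1<\dots<\theta_{n-1}$ such that $M$ is a ladder over $M|\theta_{n-1}$.

A projecting $a$-mouse is \emph{$n$-modest} if no initial segment of any of its iterates is an $n$-ladder over $a$. Let $M^\ld_n(F)$ be the least projecting mouse over $\emptyset$ that is not $n$-modest, if there is one.
\end{definition}

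Nondropping $0$-maximal iterations take $n$-ladders to $n$-ladders. In the constant case this is because, for fixed $j$, the reflection clause is $\Sigma_0$ in $M|\delta$ and $T_j(M,\delta)$.

Ladders also survive small forcing. Suppose $M$ is a ladder, $\xi$ is a strong cutpoint below its least measurable cardinal (or the rank of its base), and $g$ is generic for a poset contained in $M|\xi$. Rungs remain rungs by Definition \ref{seq}(1), and their new theories $T_j$ are computed from the old ones by the forcing relation. So $M[g]$ is a ladder over $(M|\xi,g)$.

Here is the main theorem.

\begin{theorem}\label{main}
Let $F$ come from a Woodin sequence, let $n\geq1$, and suppose $M^\ld_n(F)$ exists. Then $Q_n(F)=\R\cap M^\ld_n(F)$.
\end{theorem}

Each inclusion follows from one of the next two theorems.

\begin{theorem}[Quasi-correctness]\label{correct}
For each $\Sigma^1_n(F)$ formula $\varphi$ there is a formula $\hat\varphi$ with the following property. Let $M$ be an $n$-ladder over $a$, and let $\lambda$ be its least inaccessible cardinal above $\theta_1,\dots,\theta_{n-1}$. Then for all reals $x\in a$ and $i\in\omega$,
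\[
\varphi(x,i)\iff M|\lambda\models\hat\varphi(x,i,\theta_1,\dots,\theta_{n-1}).
\]
\end{theorem}

\begin{theorem}[Comparison]\label{compare}
For each $n\geq1$ there is a property of projecting premice over arbitrary bases, called \emph{weak $n$-iterability}, that is $\Pi^1_{n-1}(F)$ in the codes and satisfies the following.
\begin{enumerate}
\item Every $n$-modest mouse is weakly $n$-iterable.
\item Every $n$-modest mouse is lined up with every weakly $n$-iterable premouse over the same base.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, granting Theorems \ref{correct} and \ref{compare}]
Let $x\in Q_n(F)$, as witnessed by $\xi$. Take an $n$-ladder that is an initial segment of an iterate of $M^\ld_n(F)$, and iterate its least measurable cardinal past $\xi$. Call the result $M$. Every real of $M$ belongs to $M^\ld_n(F)$.

Let $g$ be $\mathrm{Col}(\omega,\xi)$-generic over $M$. Since $(\xi^+)^M$ is a strong cutpoint, $M[g]$ is an $n$-ladder over a base containing a code $w$ for $\xi$. The relation ``$i\in x$'' is $\Sigma^1_n(F)$ in $w$, so $x\in M[g]$ by Theorem \ref{correct}. As $g$ was arbitrary, $x\in M$.

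Conversely, let $x\in M_n^\ld(F)$ be a real. It is definable without parameters over a projecting $N\lhd M^\ld_n(F)$, and $N$ is $n$-modest. By Theorem \ref{compare}, $N$ is the only weakly $n$-iterable premouse over $\emptyset$ of its height. So $\{x\}$ and its complement are $\Sigma^1_n(F)$ in any code for $\ord(N)$.
\end{proof}

In the projective case $M^\ld$ is a ladder, so the first two paragraphs give Woodin's inclusion $Q_{\omega+1}\subseteq M^\ld$.

We prove Theorems \ref{correct} and \ref{compare} for $n=1$ in the next two sections, and for $n>1$ in Section \ref{sec:beyond}.

\section{Refutations}\label{sec:ref}

We recall the extender algebra \cite[\S7.2]{Outline}. Its formulas are infinitary propositional formulas in variables $v_i$ for $i\in\omega$, and a real $z$ satisfies $v_i$ iff $i\in z$. An extender $E$ on the internal sequence of a premouse $S$ is \emph{eligible} in $S$ if $\nu(E)$ is a cardinal of $S$. The \emph{axioms of $S$} are the formulas
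\[
\bigvee\vec\varphi\ \longleftrightarrow\ \bigvee i_E(\vec\varphi)\restriction\eta ,
\]
where $E$ is eligible, $\kappa=\crit(E)\leq\eta$, $\vec\varphi\in S$ is a $\kappa$-sequence of formulas from $S|\kappa$, and $i_E(\vec\varphi)\restriction\eta\in S|\nu(E)$. We say that $S$ \emph{proves} a formula if $S$ contains a proof of it from these axioms.

If $\theta$ is Woodin in $W$, the Lindenbaum algebra $\B^W_\theta$ of $W|\theta$ is complete and $\theta$-c.c.\ in $W$. The reals generic over $W$ for $\B^W_\theta$ are exactly those satisfying the axioms of $W|\theta$.

Let $(W,\theta)$ be an $m$-rung, where $m=m(e)$. Let $c_e^W\in W|\theta$ be the least formula representing the Boolean value of ``$W[\dot z]\models_m\chi_e(\dot z)$''. The statement $c=c_e^W$ is expressed in $T_m(W,\theta)$. If $W$ is a mouse, Lemma \ref{capture} gives
\begin{equation}\label{eq:cap}
z\in A_e\iff z\models c^W_e\qquad\text{for every $z$ that is $\B_\theta^W$-generic over $W$.}
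\end{equation}
Call $c$ an \emph{$e$-formula of $S$} if $c=c_e^W$ for some $m(e)$-rung $(W,\theta)$ with $W\ins S$ and $\theta$ a cardinal of $S$.

Fix a $\Pi^1_0(F)$ set $C=\bigcap_{e\in I}A_e$.

\begin{definition}
A \emph{refutation} of a formula $s$ is a tuple $r=(S,\mu,X,f)$ satisfying the following conditions. The definition is by recursion on $\ord(S)$, and $S$ is called the \emph{level} of $r$.
\begin{enumerate}
\item $S$ is a premouse that is passive or has a measure as its last extender, $\mu$ is an uncountable cardinal of $S$, and $X\in S|\mu$ is a set of formulas.
\item $S$ proves $(s\wedge c)\to\bigvee X$, for some $e\in I$ and some $e$-formula $c$ of $S$.
\item $f\in S$ assigns to each $t\in X$ a refutation $(S_t,\mu_t,X_t,f_t)$ of $t$, with $\mu_t\geq\mu$ and $S_t\lhd S||(\mu^+)^S$.
\end{enumerate}
\end{definition}

Iteration maps preserve these conditions, also when $S$ is the whole domain of the map, because they are $\Sigma_1$-elementary.

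Let $M$ be a ladder over $a$, with body $R$. Let $s_0\in R$ be a formula lying below the least uncountable cardinal of $R$, so that no iteration moves it.

\begin{lemma}\label{sound}
If $s_0$ has a refutation whose level is a proper initial segment of $R$, then no $z\in C$ satisfies $s_0$.
\end{lemma}

\begin{lemma}\label{complete}
If $s_0$ has no such refutation, then some $z\in C$ satisfies $s_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{correct} for $n=1$, granting the lemmas]
Write $\varphi(x,i)$ as $\exists v\,(\langle x,i,v\rangle\in C)$. Let $s_0$ say that the first two coordinates of $z$ are $x$ and $i$. By the lemmas, $\varphi(x,i)$ holds iff $s_0$ has no refutation in $R$. By (P2), this holds iff $s_0$ has no refutation in $M|\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sound}]
Suppose $z\in C$ satisfies $s_0$, and let $r^0$ refute $s_0$. We run a genericity iteration on the level of $r^0$ and show that it can never stop. With each model $M_\alpha$ we keep a formula $s^\alpha$ true of $z$, and a refutation $r^\alpha$ of $s^\alpha$ whose level is an initial segment of $M_\alpha$. We maintain that $s^\alpha$ lies below the critical point of every extender later applied to an initial segment of $M_\alpha$.

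\emph{Choosing $E_\alpha$.} Start with $r_0=r^\alpha$. Given $r_p=(S_p,\mu_p,X_p,f_p)$, if $z$ satisfies a member of $X_p$, let $t$ be the first such member and put $r_{p+1}=f_p(t)$. The levels decrease, so this stops at some $r_l$. We call $r_0,\dots,r_l$ the \emph{chain at $\alpha$}.

The real $z$ satisfies the formula refuted by $r_l$, but no member of $X_l$. If $z$ satisfied all axioms of $S_l$, then by \eqref{eq:cap} it would satisfy every $e$-formula of $S_l$ with $e\in I$, contradicting clause (2). So $z$ violates an axiom of $S_l$. Let $E_\alpha$ be the least eligible extender of $S_l$ with a violated axiom.

\emph{Successor steps.} Let $\kappa=\crit(E_\alpha)$. Apply $E_\alpha$ to $M^*\ins M_\beta$ as normality requires, obtaining $i:M^*\to M_{\alpha+1}$. Now let $r_0,\dots,r_l$ denote the chain at $\beta$. Since $\kappa<\nu(E_\beta)$ and $\nu(E_\beta)$ is a cardinal of $S_l$, we have $S_l\ins M^*$. Let $p$ be least with $S_p\ins M^*$, and let $s$ be the formula refuted by $r_p$.

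Then $s\in M^*|\kappa$. For $p=0$ this is the induction hypothesis. If $p>0$, then $M^*\lhd S_{p-1}$ projects to an ordinal at most $\kappa$ and has height above the $S_{p-1}$-cardinal $\mu_{p-1}$. So $\mu_{p-1}\leq\kappa$, while $s\in X_{p-1}$. Put $s^{\alpha+1}=s$ and $r^{\alpha+1}=i(r_p)$. We claim that
\begin{equation}\label{eq:dich}
\text{either $\kappa\leq\mu_p$, or $z$ satisfies no member of $i(X_p)$.}
\end{equation}
Indeed, if $\kappa>\mu_p$ then $\kappa\geq(\mu_p^+)^{S_p}$. As $\kappa<\ord(S_l)$, clause (3) forces $p=l$. Moreover $i(X_l)=X_l$, and this proves \eqref{eq:dich}.

By \eqref{eq:dich}, the last level of the chain at $\alpha+1$ either is $i(S_p)$ or has height above $i(\mu_p)\geq i(\kappa)$. In both cases its height exceeds $\lh(E_\alpha)$.

\emph{Limit steps.} At a limit $\lambda$ we follow the strategy. The branch drops finitely often, so $p=0$ along a tail of it, and we let $r^\lambda$ be the direct limit image. Let $\delta$ be the supremum of the lengths used so far. The level of $r^\lambda$ has height at least $\delta$. If the cardinal $\mu$ of $r^\lambda$ is below $\delta$, then the critical points along the branch eventually exceed it, so by \eqref{eq:dich} the chain at $\lambda$ consists of $r^\lambda$ alone. In either case the last level of the chain at $\lambda$ has height at least $\delta$.

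\emph{The lengths increase.} Suppose $\alpha'$ is least such that $\lh(E_{\alpha'})<\lh(E_\alpha)$ for some $\alpha<\alpha'$. (Equality is impossible, by coherence.) The last level of the chain at $\alpha'$ has height at least $\lh(E_\alpha)$, so $\nu(E_{\alpha'})$ is a cardinal of $M_\alpha||\lh(E_\alpha)$. The largest cardinal of that model is $\nu(E_\alpha)$, which is a cardinal of the last level of the chain at $\alpha$. Hence $E_{\alpha'}$ was eligible at stage $\alpha$, with the same violated axiom. This contradicts the choice of $E_\alpha$.

We therefore obtain a normal tree of length $\omega_1+1$, and Woodin's reflection argument applies. Let $\pi:H\to H_\Omega$ be elementary, where $\Omega$ is large, $H$ is countable and transitive, and $z$ and the tree are in the range. Let $\alpha=\crit(\pi)$. Then $\alpha$ is on the main branch and $i_{\alpha,\omega_1}=\pi\restriction M_\alpha$. The extender $E$ applied to $M_\alpha$ along this branch has critical point $\alpha$. For its violated axiom, $z$ satisfies $\bigvee i_E(\vec\varphi)\restriction\eta$ but not $\bigvee\vec\varphi$. However, $i_E(\vec\varphi)\restriction\eta$ is an initial segment of $\pi(\vec\varphi)$. So $z$ satisfies $\bigvee\pi(\vec\varphi)$, and by elementarity it satisfies $\bigvee\vec\varphi$, a contradiction.
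\end{proof}

\begin{proof}[Proof of Lemma \ref{complete}]
For each $e\in I$ fix an $m(e)$-rung $(W_e,\theta_e)$ given by the definition of a ladder. In the constant case it is $(M,\delta)$. Let $c_e=c_e^{W_e}$. In both cases $c_e$ is an $e$-formula of cofinally many $S\lhd R$ of the form allowed in clause (1). Also, every axiom of $W_e|\theta_e$ is an axiom of $R$.

Call $s$ \emph{$\mu$-refutable} if it has a refutation $(S,\mu',X,f)$ with $S\lhd R$ and $\mu'\geq\mu$. If $\mu$ is a cardinal of $R$ and $s\in R|\mu$, then by (P2) we can take $S\lhd R|(\mu^+)^R$.

\emph{Claim. Suppose $s$ is not $\mu$-refutable, $e\in I$, and $R$ proves $s\to\bigvee Y$. Then for some $y\in Y$ and some cardinal $\mu'$ of $R$, the formula $s\wedge c_e\wedge y$ is not $\mu'$-refutable.}

Choose a cardinal $\mu'>\mu$ of $R$ such that $c_e$, the proof, and the extenders it uses lie in $R|\mu'$. Let $X=\{s\wedge c_e\wedge y:y\in Y\}$, and suppose every member of $X$ is $\mu'$-refutable. Let $f\in R$ choose refutations below $(\mu'^{+})^R$. Take $S\lhd R$ containing $f$, of height above $(\mu'^{+})^R$, such that $c_e$ is an $e$-formula of $S$. Then $(S,\mu',X,f)$ refutes $s$. This contradiction proves the claim.

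Taking $Y=\emptyset$ shows that $R$ does not prove $\neg s$ for any such $s$.

Enumerate the countably many pairs $(e,Y)$ such that $e\in I$ and $Y\in W_e|\theta_e$ is predense in $\B^{W_e}_{\theta_e}$. For each of them $R$ proves $\bigvee Y$. Starting from $s_0$, apply the claim to these pairs in turn. Any finitely many of the chosen formulas, together with $s_0$ and the $c_e$, are consistent with the axioms of $R$. So for each $e$ the chosen formulas determine a filter on $\B_{\theta_e}^{W_e}$ that is generic over $W_e$ and contains $s_0$ and $c_e$.

These filters decide each $v_i$ in the same way, so they have a common generic real $z$. It satisfies $s_0$, and by \eqref{eq:cap} it belongs to $A_e$ for every $e\in I$.
\end{proof}

\section{The Comparison Theorem}\label{sec:comp}

\subsection{Closed premice}

Our mice need not be tame, so Q-structures may have extenders overlapping $\delta(\cU)$. We control this by showing that comparisons use only extenders indexed at closure points of the operators $F_m$.

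\begin{definition}
A passive premouse $P$ is \emph{closed} if for all $m$ and all $\xi<\ord(P)$, some $S\lhd P$ is $m$-big above $\xi$.
\end{definition}

If a mouse $P$ is closed and $\kappa$ is an uncountable cardinal of $P$, then $P||\kappa$ is closed, by (P2). If $E$ is on the sequence of a mouse $M$ and $M||\crit(E)$ is closed, then $M||\lh(E)$ is closed, by the same fact applied in the ultrapower.

\begin{lemma}\label{lineup}
Let $M$ be an $a$-mouse that is $\zeta$-sound and projects to an ordinal at most $\zeta$. Suppose $M||\zeta$ is closed or $\zeta=\rank(a)$. Let $\zeta\leq\xi<\ord(M)$, where $\xi=\zeta$ or $M|\xi$ projects to an ordinal at most $\zeta$. Then $M$ is lined up with $F_m(M|\xi)$ for every $m$.
\end{lemma}

\begin{proof}
Let $S$ be the least initial segment of $M$ that is $m$-big above $\xi$, or $S=M$ if there is none. Suppose an extender $E$ of $S$ has $\crit(E)\leq\xi<\lh(E)$. Then $\crit(E)\leq\zeta$, so $M||\crit(E)$ is closed, and hence so is $M||\lh(E)$. This contradicts the choice of $S$.

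So $\xi$ is a strong cutpoint of $S$. By the hypothesis on $M$ or by Fact \ref{sharp}(3), $S$ is a projecting mouse over $M|\xi$. By (P1), $S\ins F_m(M|\xi)$, with equality if $S$ is $m$-big above $\xi$.
\end{proof}

\begin{lemma}\label{reflect}
In the constant case, let $(W,\theta)$ be a rung, where $W$ is a $1$-sound mouse. If $\mu<\rho_1(W)$ is a cardinal of $W$, there is a rung $(S,\theta')$ with $S\lhd W||(\mu^+)^W$ that $j$-agrees with $(W,\theta)$ below $\mu$ for all $j$. In particular, $W$ is a ladder if $\rho_1(W)=\theta$.
\end{lemma}

\begin{proof}
Apply (P4) with $r=\theta$. Being a rung passes down along $\Sigma_1$-elementary maps, and so do the theories $T_j$, by Fact \ref{sharp}(1).
\end{proof}

\begin{lemma}\label{find}
Let $R$ be a closed mouse with no largest cardinal.
\begin{enumerate}
\item If for every $m$ some cardinal $\theta$ of $R$ is Woodin in $F_m(R|\theta)$, then an initial segment of $R$ is a ladder.
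\item If $R$ has at least $n$ Woodin cardinals, then an initial segment of $R$ is an $n$-ladder.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be an uncountable cardinal of $R$. Both $R||\theta$ and $R||(\theta^+)^R$ are closed. Applying Lemma \ref{lineup} to a sufficiently long level projecting to $\theta$ gives $F_m(R|\theta)\lhd R$. So in (1), $R$ is a ladder in the increasing case, and $F(R|\theta)$ is a ladder in the constant case, by Lemma \ref{reflect}.

For (2), an extender overlapping a Woodin cardinal has a limit of Woodin cardinals as its critical point. So the first $n$ Woodin cardinals $\theta_1<\dots<\theta_n$ of $R$ are strong cutpoints. Apply (1) with $\theta=\theta_n$, over the base $R|\theta_{n-1}$ if $n>1$.
\end{proof}

Thus every $M^\ld_n(F)$ exists once some projecting mouse over $\emptyset$ has a closed initial segment with infinitely many Woodin cardinals and no largest cardinal.

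\subsection{Guided comparisons}

A normal tree $\cU$ is \emph{closed} if every $M_\alpha||\lh(E_\alpha)$ is closed. Its last model $M$ is \emph{correct} if the conclusion of Lemma \ref{lineup} holds for all $m$, $\zeta$, $\xi$ as in that lemma with $\zeta$ at least the supremum of the lengths used in $\cU$. Iterates of projecting mice are correct, by the lemma.

Correctness is $\Pi^1_0(F)$. It says that each segment $S$ defined in the proof of Lemma \ref{lineup} is an initial segment of $F_m(M|\xi)$. If $S$ is not $m$-big, this is a basic condition. If $S$ is $m$-big, it says that $S$ is generated and has the right theory $T_j$ for every $j$.

\begin{definition}
Let $\cQ$ be a class of Q-structures $Q$, each of which is a projecting premouse over the $R$ for which it is a Q-structure. A tree $\cU$ is \emph{$\cQ$-guided} if at each limit $\lambda<\lh(\cU)$, some initial segment of $M_\lambda$ is a Q-structure for $M(\cU\restriction\lambda)$ and lies in $\cQ$.

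A projecting premouse $N'$ is \emph{$\cQ$-iterable} if the following hold for every countable, closed, $\cQ$-guided putative normal tree $\cU$ on $N'$.
\begin{enumerate}
\item If $\cU$ has a last model, it is wellfounded and correct.
\item If $\cU$ has limit length and $Q\in\cQ$ is a Q-structure for $M(\cU)$, then $Q\ins M_c$ for some cofinal wellfounded branch $c$.
\end{enumerate}
\end{definition}

Compare a projecting mouse $N$ with a projecting premouse $N'$ by least disagreement, producing trees $\cT$ and $\cU$, with $\cT$ following the strategy of $N$. Whenever $\cU$ has limit length, the current model of $\cT$ has an initial segment that is a Q-structure for $M(\cU)$. We call it the \emph{true} Q-structure of that stage.

\begin{lemma}\label{guided}
Suppose $N'$ is $\cQ$-iterable for some $\cQ$. Suppose also that whenever $\cU$ is closed and of countable limit length, one of the following holds.
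\begin{enumerate}
\item The true Q-structures of this and all earlier stages lie in a single class $\cQ$ for which $N'$ is $\cQ$-iterable.
\item $\cU$ has a cofinal wellfounded branch whose model is an initial segment of the current model of $\cT$.
\end{enumerate}
Then $N$ and $N'$ are lined up.
\end{lemma}

\begin{proof}
In case (1) we extend $\cU$ by the branch giving the true Q-structure. In case (2) the comparison terminates.

We check by induction that both trees are closed, so that their models are wellfounded and correct. Let $\gamma$ be the current least disagreement, let $P$ be the common passive part of height $\gamma$, and suppose $P$ is not closed. Let $\zeta<\gamma$ be largest with $P||\zeta$ closed, or the rank of the base if there is no such ordinal. All lengths used so far are at most $\zeta$.

Put $S_0=P|\zeta$ and $S_{m+1}=F_m(S_m)$. If $S_m\lhd P$, then both current models are lined up with $S_{m+1}$, by correctness. Since they disagree at $\gamma$, we get $S_{m+1}\lhd P$. So $\bigcup_mS_m$ is a closed passive initial segment of $P$ of height above $\zeta$, a contradiction.

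By (P1), it remains to see that the comparison does not last $\omega_1$ steps. If it does, let $b$ be the branch of $\cT$ given by the strategy, and let $Q\ins M_b$ be the Q-structure. Take an elementary $\pi:H\to H_\Omega$ with $H$ countable and transitive and these objects in the range, and let $\lambda=\crit(\pi)$. Then $\pi^{-1}(Q)$ is the true Q-structure of stage $\lambda$.

By (P3), exactly one cofinal branch $c$ of $\cU\restriction\lambda$ yields it. By $\Sigma^1_1$ absoluteness, $c$ lies in every sufficiently large collapse extension of $H$, and hence in $H$. So $\pi(c)$ is a cofinal branch of $\cU$. The termination argument of \cite[Theorem 3.11]{Outline} now gives a contradiction.
\end{proof}

Let $\cQ_m$ be the class of Q-structures $Q$ for some $R$ with $Q\lhd F_m(R)$. It is basic. Suppose $R$ is closed and $Q$ is a Q-structure for $R$ that is a mouse. By Lemma \ref{lineup},
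\begin{equation}\label{eq:short}
\text{either $Q\in\cQ_m$, or $F_m(R)\ins Q$ and $\ord(R)$ is Woodin in $F_m(R)$.}
\end{equation}
In the second case no Q-structure for $R$ lies in $\cQ_m$. Together with (P3), this shows that closed $\cQ_m$-guided trees on a projecting mouse follow its strategy. So every projecting mouse is $\cQ_m$-iterable.

\subsection{The increasing case}

\begin{proof}[Proof of Theorem \ref{compare} for $n=1$, increasing case]
Call $N'$ weakly $1$-iterable if it is $\cQ_m$-iterable for all $m$. This is $\Pi^1_0(F)$, and part (1) was just proved.

For part (2), let $N$ be $1$-modest. We verify alternative (1) of Lemma \ref{guided} with some $\cQ_m$. Suppose it fails at a stage with common part $R$ of height $\delta$. By \eqref{eq:short}, for every $m$ there is $\theta\leq\delta$, equal to $\delta$ or a cardinal of $R$, that is Woodin in $F_{m+1}(R|\theta)$.

Working in $F_{m+1}(R|\theta)$, take an elementary substructure of $F_m(R|\theta)$ whose intersection with $\theta$ is a cardinal $\theta'<\theta$. Its collapse shows that $\theta'$ is Woodin in $F_m(R|\theta')$. By Lemma \ref{find}(1), an initial segment of $R$ is a ladder. But $R$ is an initial segment of an iterate of $N$, a contradiction.
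\end{proof}

\subsection{The constant case}

Here the second alternative of \eqref{eq:short} can occur for a modest mouse. For example, it occurs for maximal trees on $M_\omega^\sharp$. Hulls and projecta in this subsection are taken over the original base $a$.

\begin{lemma}\label{long}
Let $N$ be $1$-modest. Let $R$ be closed with no largest cardinal, and let $\delta=\ord(R)$. Suppose $W=F(R)$ is an initial segment of an iterate of $N$, and $\delta$ is Woodin in $W$. Then:
\begin{enumerate}
\item $\delta$ is the least Woodin cardinal of $W$;
\item $\Hull_1^W(\emptyset)\cap\delta$ is cofinal in $\delta$;
\item there are $j_0$ and a cardinal $\mu_0<\delta$ such that no rung $(S,\theta)$ with $S\lhd R$ is in $j_0$-agreement with $(W,\delta)$ below $\mu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{find}(2), and (3) says that $W$ is not a ladder.

For (2), suppose $\delta'=\sup(\Hull_1^W(\emptyset)\cap\delta)<\delta$. For $\xi<\delta$, let $g_j(\xi)$ be the supremum of those $\eta<\delta$ for which $T_j(W,\delta)$ verifies an equation $\eta=\tau(y)$, where $\tau$ is a $\Sigma_1$ Skolem term and $y\in R|\xi$. Since $T_j(W,\delta)\in W$ and $\delta$ is regular there, $g_j(\xi)<\delta$. By (1), $g_j(\xi)$ lies in the hull whenever $\xi$ does.

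By Fact \ref{sharp}(2), it follows that $\Hull_1^W(\delta')\cap\delta=\delta'$. So $\delta'$ is a cardinal of $R$, the hull collapses to $F(R|\delta')$, and $\delta'$ is Woodin there. Lemma \ref{find}(1) now contradicts the modesty of $N$.
\end{proof}

The statement that some branch has model $F(M(\cU))$ is too complex to be part of a $\Pi^1_0(F)$ condition. We ask for approximations instead.

\begin{definition}
Let $\cU$ have limit length, $R=M(\cU)$ and $\delta=\delta(\cU)$. A \emph{$j$-approximation} is a cofinal wellfounded branch $c$ of final degree $0$ such that:
\begin{enumerate}
\item[(a)] $(M_c,\delta)$ is a rung, $\delta$ is the least Woodin cardinal of $M_c$, $M_c$ is generated over $R$, and $T_j(M_c,\delta)=T_j(F(R))$;
\item[(b)] $\Hull_1^{M_c}(\emptyset)\cap\delta$ is cofinal in $\delta$;
\item[(c)] for every cardinal $\mu<\rho_1(M_c)$ of $R$, some rung $(S,\theta)$ with $S\lhd R$ is in $j$-agreement with $(M_c,\delta)$ below $\mu$.
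\end{enumerate}
\end{definition}

\begin{lemma}\label{converge}
Let $N$, $R$ and $W$ be as in Lemma \ref{long}. Let $\cU$ be a normal tree on a projecting $a$-premouse with $M(\cU)=R$. If $\cU$ has a $j$-approximation for every $j$, then it has a cofinal branch $c$ with $M_c=W$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{compare} for $n=1$, constant case, granting Lemma \ref{converge}]
Call $N'$ weakly $1$-iterable if it is $\cQ_0$-iterable and the following holds. Whenever $\cU$ is a countable closed $\cQ_0$-guided tree of limit length on $N'$, and no Q-structure for $M(\cU)$ lies in $\cQ_0$, then $\cU$ has a $j$-approximation for every $j$. For each $j$ this is a basic condition, so weak $1$-iterability is $\Pi^1_0(F)$.

For part (1), let $\cU$ be such a tree on a $1$-modest $N$, and let $b$ be the branch given by the strategy. By \eqref{eq:short}, $W=F(M(\cU))\ins M_b$. If $W\lhd M_b$, or if $b$ has positive degree, then $W$ is $1$-sound with $\rho_1(W)=\delta(\cU)$. It would then be a ladder, by Lemma \ref{reflect}. So $W=M_b$ and $b$ has degree $0$.

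Clauses (a) and (b) hold by Lemma \ref{long}. Since $\delta(\cU)$ is $\Sigma_1$-definable in $W$, the core of $W$ is a rung too, and Lemma \ref{reflect} applied to the core gives (c). Thus $b$ is a $j$-approximation for all $j$.

For part (2), compare $N$ with a weakly $1$-iterable $N'$. While the true Q-structures lie in $\cQ_0$, alternative (1) of Lemma \ref{guided} holds. At the first stage where one does not, \eqref{eq:short} and Lemma \ref{converge} give alternative (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{converge}]
Let $c_j$ be a $j$-approximation, and take $j_0$ and $\mu_0$ from Lemma \ref{long}(3). By (a) and (c), $\rho_1(M_{c_j})\leq\mu_0$ for all $j\geq j_0$.

\emph{Claim 1. If $j\geq j_0$ and $E$ is used along $c_j$ with $\nu(E)>\mu_0$, then $c_j$ has no drop in model or degree after the step using $E$.}

Otherwise, let $M^*\ins M_\beta$ be the model to which the extender at the last drop is applied. If $M^*\lhd M_\beta$, then $\rho_1(M^*)\geq\lh(E)$, because $\lh(E)$ is a cardinal of $M_\beta$. If $M^*=M_\beta$, then $\beta$ has positive degree, so $\rho_1(M^*)\geq\nu(E)$. But $\rho_1(M^*)=\rho_1(M_{c_j})\leq\mu_0$. This proves Claim 1.

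For $\xi<\delta$ let $\alpha_\xi$ be the least $\alpha$ with $\nu(E_\alpha)>\xi$. Let $Z$ be the set of $\xi\in\Hull_1^W(\emptyset)\cap\delta$ with $\alpha_\xi>\alpha_{\mu_0}$. By Lemma \ref{long}(2), $Z$ is cofinal in $\delta$.

\emph{Claim 2. Let $\xi\in Z$. For all large $j$, $\alpha_\xi\in c_j$, the branch $c_j$ has no drop after $\alpha_\xi$, and its embedding $M_{\alpha_\xi}\to M_{c_j}$ has critical point above $\xi$.}

Choose $j\geq j_0$ so large that $T_j(W,\delta)$ verifies an equation $\xi=\tau(y)$ with $y\in a^{<\omega}$. By (a), $\xi\in\Hull_1^{M_{c_j}}(\emptyset)$. Let $E$ be the first extender along $c_j$ with $\nu(E)>\xi$, applied to $M^*\ins M_\beta$.

By Claim 1, the branch gives a $\Sigma_1$-elementary map $M^*\to M_{c_j}$. Its range contains $\xi$ and omits the interval $[\crit(E),\nu(E))$. Hence $\crit(E)>\xi$, and so $\beta\geq\alpha_\xi$. If $\beta>\alpha_\xi$, the branch to $\beta$ would already use an extender $E'$ with $\nu(E')>\xi$. Thus $\beta=\alpha_\xi$.

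Finally, the branch to $\alpha_\xi$ uses an extender $E'$ with $\nu(E')>\mu_0$, since $\alpha_\xi>\alpha_{\mu_0}$. So there is no later drop, by Claim 1. This proves Claim 2.

The ordinals $\alpha_\xi$, for $\xi\in Z$, therefore determine a cofinal branch $c$ with finitely many drops. Write $P_\xi=M_{\alpha_\xi}$. Pull back (a) and (b) along the maps $P_\xi\to M_{c_j}$, whose ranges contain the definable ordinal $\delta$. We obtain the following.
\begin{itemize}
\item $P_\xi$ is a rung at its least Woodin cardinal $\delta_\xi$, and it is generated over $P_\xi|\delta_\xi$.
\item $\Hull_1^{P_\xi}(\emptyset)\cap\delta_\xi$ is cofinal in $\delta_\xi$.
\item $(P_\xi,\delta_\xi)$ $j$-agrees with $(W,\delta)$ below $\xi$, for every $j$.
\end{itemize}
By Fact \ref{sharp}(2), $P_\xi=\Hull_1^{P_\xi}(\delta_\xi)$, and $P_\xi$ and $W$ satisfy the same $\Sigma_1$ statements about elements of $R|\xi$.

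Let $\eta<\delta_\xi$. Choose $\tau$ and $y\in a^{<\omega}$ with $\eta<\tau^{P_\xi}(y)<\delta_\xi$. Then $\tau^W(y)<\delta$. For $\xi'\in Z$ above $\xi$ and $\tau^W(y)$, we have $\tau^{P_{\xi'}}(y)=\tau^W(y)$. So the image of $\eta$ in $P_{\xi'}$ is below $\xi'$, and it is never moved again.

It follows that the direct limit $M_c$ is the $\Sigma_1$ hull of $\delta$. It has the same $\Sigma_1$ theory with parameters in $R$ as $W=\Hull_1^W(\delta)$. Hence $M_c\cong W$.
\end{proof}

\section{Beyond the First Level}\label{sec:beyond}

We finish by induction on $n$. The case $n=1$ was proved over arbitrary bases.

\begin{proof}[Proof of Theorem \ref{correct}, from $n$ to $n+1$]
Let $\varphi(x,i)$ be $\exists v\,\neg\varphi_0(x,v,i)$, where $\varphi_0$ is $\Sigma^1_n(F)$. Let $M$ be an $(n+1)$-ladder. If $v$ is $\B^M_{\theta_1}$-generic, then $M[v]$ is an $n$-ladder over $(M|\theta_1,v)$. Let $\hat\varphi$ say that some condition in $\B_{\theta_1}$ forces $\neg\hat\varphi_0(x,\dot v,i,\theta_2,\dots,\theta_n)$.

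If $M|\lambda\models\hat\varphi$, then a generic real witnesses $\varphi(x,i)$, by induction. Conversely, any witness $v$ is generic over a nondropping iterate of $M$, which is again an $(n+1)$-ladder. By induction $\hat\varphi$ holds in that iterate, and so it holds in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}, from $n$ to $n+1$]
Let $\cQ$ consist of the Q-structures $Q$ for some $R$ that are weakly $n$-iterable as premice over $R$. Call $N'$ weakly $(n+1)$-iterable if it is $\cQ$-iterable. This condition is a universal real quantifier applied to an implication whose hypothesis is $\Pi^1_{n-1}(F)$ and whose conclusion is $\Pi^1_0(F)$. So it is $\Pi^1_n(F)$.

Let $N$ be $(n+1)$-modest. Let $R$ be closed with no largest cardinal, and let $\delta=\ord(R)$. Suppose a Q-structure $Q$ for $R$ is an initial segment of an iterate of $N$, by a tree $\cT$ whose extenders have length below $\delta$. We claim that $Q$ is an $n$-modest mouse over $R$.

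If an extender $E$ of $Q$ had $\crit(E)\leq\delta<\lh(E)$, then $\crit(E)$ would be a limit of Woodin cardinals of $R$. By Lemma \ref{find}(2), this contradicts the modesty of $N$. So $Q$ is a projecting mouse over $R$.

Suppose an iterate of $Q$ above $\delta$ had an initial segment $M$ that is an $n$-ladder over $R$. Every subset of $\delta$ in $M$ is in $Q$, so $\delta$ is Woodin in $M$, and $M$ is an $(n+1)$-ladder over the base of $N$. The tree on $Q$ is a normal continuation of $\cT$, so this again contradicts modesty. The claim follows.

By induction, $Q\in\cQ$, and every Q-structure for $R$ in $\cQ$ is lined up with $Q$ and therefore equals $Q$. By (P3), closed $\cQ$-guided trees on $N$ follow its strategy, which gives part (1). In a comparison of $N$ with a weakly $(n+1)$-iterable $N'$, all true Q-structures lie in $\cQ$. So Lemma \ref{guided} gives part (2).
\end{proof}

This completes the proof of Theorem \ref{main}.

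\begin{proof}[Proof of Corollary \ref{cor}]
A proper class of Woodin cardinals gives the existence and iterability of $M_\beta^\sharp(a)$ for all countable $\beta$ and all bases $a$. The part of $M^\sharp_{\alpha\cdot\omega}$ below the supremum of its Woodin cardinals is closed for the sequences in Examples \ref{ex}(1) and (2). So $M_n^\ld(F)$ exists by Lemma \ref{find}(2), and Theorem \ref{main} applies. The statement about $\R^\sharp$ is the case $F=M_\omega^\sharp$.
\end{proof}

One would like Theorem \ref{main} for every mouse operator that relativizes well, and we have not proved this. Definition \ref{seq}(2) is what allows the operator to absorb real quantifiers in Lemma \ref{capture}, and without it we cannot place weak $1$-iterability in $\Sigma^1_1(F)$. We also do not treat arbitrary gaps of $L(\R)$, since a refutation must recognize its rungs by formulas without parameters.

\end{document}
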